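# Energy-stable exponential integrators of every order for damped Hamiltonian PDEs, with one derivative per order for NLS

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li, Li and Shang proved mesh-uniform second-order convergence of an energy-stable scalar auxiliary variable scheme for damped Hamiltonian PDEs. Their estimate holds in $H^s$, on finite time intervals, for solutions in $H^{s+4}$. We construct explicit one-step methods of every order that dissipate the same modified energy for every step size, and we prove mesh-uniform error bounds for them. For damped nonlinear Schrödinger equations on $\mathbb T^d$ we obtain order $p$ in $H^s$ for solutions in $H^{s+p}$, for every real $p\ge1$ and every dimension. For the cubic equation with $d\le3$ and positive damping, the error is $O(e^{-\gamma t}(h^p+N^{-p}))$ for all time and for data of any size. We also show that the earlier scheme has order at most $p/2$ on $H^{s+p}$.

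## 1. Introduction

As in [1], we consider semidiscrete damped Hamiltonian systems
$$\dot z=Lz+F(z)-D(t)z,\qquad L=SM,\quad F=S\nabla V, \tag{1}$$
on a finite-dimensional real inner product space $X=X_N$. Here $M=M^*\succeq0$ and $S+S^*\preceq0$. Errors are measured in a separate norm $\|\cdot\|$, typically a discrete Sobolev norm. For a fixed constant $C_0$, put
$$K(z)=\tfrac12\langle Mz,z\rangle,\qquad H=K+V,\qquad Q=\sqrt{V+C_0},\qquad \widetilde H(z,r)=K(z)+r^2-C_0 .$$
A scalar auxiliary variable (SAV) method [2] approximates the pair $(z,Q(z))$ and dissipates $\widetilde H$. The step size is $h$, and $t_n=nh$. Constants never depend on $N$, $n$ or $h$.

### Previous results

*Energy-stable schemes.* The best mesh-uniform result we know for (1) is [1, Theorems 3.9 and 5.2]. The AC-SEISAV scheme studied there needs one scalar solve per step and has order two in $H^s$ on $[0,T]$ for solutions in $H^{s+4}$. Its damping stage contains a square root that is shown to be defined only for small steps. Higher order, lower regularity, weaker positivity requirements and long-time estimates are listed as open in [1, §7].

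High-order SAV methods are known for undamped equations [3, 4]. High-order dissipative methods are known for linear port-Hamiltonian systems [5] and for special forms of damping and energy [6].

*Low regularity.* For the undamped cubic nonlinear Schrödinger equation (NLS) on $\mathbb T^d$, order one in $H^s$ is known for $H^{s+1}$ solutions [7], and order two for $H^{s+2}$ solutions [8, 9]. Bruned and Schratz [8] also give a general construction of any order, with a local error analysis.

For $d=1$, schemes that exploit the algebra of the cubic phase do better. They reach order one without loss of derivatives [10], order two in $L^2$ for $H^{5/3}$ data [11], and order three for $H^{s+2}$ data [12].

Jin and Maierhofer [13] make low-regularity schemes conserve mass and physical energy. They require small steps, a small nonlinearity and a spectral nondegeneracy condition. Time-uniform error bounds are known for Lie splitting on $\mathbb R^d$, by scattering [14].

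### What is new

| | AC-SEISAV [1] | This paper |
|---|---|---|
| Mesh-uniform order for (1) | 2 | every order |
| Step defined and dissipative | for small $h$ | for all $h>0$, if $V+C_0>0$ |
| NLS: regularity for order 2 | $H^{s+4}$ | $H^{s+2}$ |
| NLS: regularity for order $p>2$ | not available | $H^{s+p}$ |
| Damped NLS: time interval | finite | $[0,\infty)$ |

Even without damping or an energy law, order $p$ for $H^{s+p}$ solutions appears to be new for $p>2$ when $d\ge2$, and for $p>3$ when $d=1$. We do not claim that the loss of $p$ derivatives is optimal, and we do not improve the special one-dimensional exponents of [10–12].

The construction draws on exponential collocation [15], relaxation along an increment [16], and the resetting of the auxiliary variable in relaxed SAV methods [17, 18]. The NLS quadrature is related to trigonometric fitting [19] and to Filon quadrature with derivatives [20]. Its analysis uses a variant of Bourgain's space-time norms [21].

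## 2. Methods and theorems

### The step

Let $E(t)$ be a linear semigroup with $K(E(t)z)\le K(z)$. The choice $E(t)=e^{tL}$ qualifies, because $\frac{d}{dt}K(y)=\langle My,SMy\rangle\le0$ when $\dot y=Ly$.

Fix an integer $m\ge1$ and distinct nodes $c_1,\dots,c_J\in[0,1]$. Let $\mathcal G_c:X^J\to X$, $0\le c\le1$, be quadrature maps for the Duhamel integral. They are specified below and may depend on $n$. For $y\in X$, define an increment by $m$ explicit sweeps:
$$U^0_j=E(c_jh)y,\qquad U_j^{l+1}=E(c_jh)y+\mathcal G_{c_j}(U^l),\qquad w_n(y)=\mathcal G_1(U^{m-1}). \tag{2}$$

Start from $z^0=z(0)$ and $r^0=Q(z^0)$, and write $\widetilde H^n=\widetilde H(z^n,r^n)$. One step is
$$
\begin{gathered}
a=E(h)z^n,\qquad w=w_n(z^n),\qquad \hat z^{n+1}=a+w,\\
\rho=\sqrt{(r^n)^2+K(z^n)-K(a)},\qquad q=\rho+Q(\hat z^{n+1}),\\
\mu=\frac{\big(H(\hat z^{n+1})-\widetilde H^n\big)_+}{q^2+K(w)},\qquad
z^{n+1}=\hat z^{n+1}-\mu w,\qquad r^{n+1}=Q(\hat z^{n+1})-\mu q .
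\end{gathered}\tag{3}
$$
The *conservative variant* omits the positive part in $\mu$.

**Theorem 1 (energy law).** Suppose $V+C_0>0$ on $X$. For every $h>0$ and every increment $w$, the step (3) is defined and
$$\widetilde H^{n+1}=\min\{\widetilde H^n,\,H(\hat z^{n+1})\}.$$
In particular, $K(z^n)+(r^n)^2\le H(z^0)+C_0$. The conservative variant gives $\widetilde H^{n+1}=\widetilde H^n$.

### The general system

Take $E(t)=e^{tL}$ and $J=m$. With $\ell_j$ the Lagrange polynomials of the nodes, set
$$\mathcal G_c(U)=h\int_0^c e^{(c-\theta)hL}\sum_j\ell_j(\theta)\big(F(U_j)-D(t_n+\theta h)U_j\big)\,d\theta. \tag{4}$$
For real $p>0$, let $C^p$ denote the functions whose derivative of order $\lceil p\rceil-1$ is Hölder continuous with exponent $p-\lceil p\rceil+1\in(0,1]$.

**Theorem 2 (every order).** Let $0<p\le m$. Assume that the following hold uniformly in $N$ on $[0,T]$.

- **(A1)** $\|e^{tL}\|\le e^{Ct}$, $D$ is continuous with $\|D(t)\|\le C$, and $|\langle Mu,v\rangle|\le C\|u\|\|v\|$.
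- **(A2)** On the ball $\|y\|<R$, the map $F$ is bounded and Lipschitz, $V$ is Lipschitz, and $Q\ge q_*>0$.
- **(A3)** $\|z(t)\|\le R-2\eta$ for some $\eta>0$, $H(z(t))$ is nonincreasing, and $z$ and $F\circ z$ are bounded in $C^p([0,T];X)$.

Then there are $h_0,C>0$ such that, for $h\le h_0$ and $t_n\le T$, the method (2)–(4) is defined and
$$\|z^n-z(t_n)\|+|r^n-Q(z(t_n))|+|\widetilde H^n-H(z(t_n))|\le Ch^p .$$

*Comparison with [1].* For $p=2$, Assumptions 3.1–3.2 of [1] imply (A1)–(A3), apart from the bound on $M$ and the monotonicity of $H$. Indeed, they bound $\dot z$ in $X^{s+2}$, and hence $\ddot z$ and $(F\circ z)''$ in $X^s$.

Monotonicity of $H$ follows from the hypothesis of the energy law in [1]. The bound on $M=L^*(S^*)^{-1}$ follows from the assumptions of [1] whenever $(S^*)^{-1}$ is uniformly bounded, as it is for NLS. If these two conditions fail, one may set $\mu=0$. The proof then still gives the bounds for $z^n$ and $r^n$.

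### Damped NLS

On $\mathbb T^d=(\mathbb R/2\pi\mathbb Z)^d$, consider
$$iu_t=-\Delta u+g(|u|^2)u-i\gamma u,\qquad u(0)=u_0,\qquad \gamma\ge0, \tag{5}$$
where $g$ is a real polynomial with $g(0)=0$ and $g\ge0$ on $[0,\infty)$. The case treated in [1] is $g(x)=\lambda x$ with $\lambda>0$. Here
$$K(u)=\tfrac12\int|\nabla u|^2dx,\qquad V(u)=\tfrac12\int\!\!\int_0^{|u|^2}g(\xi)\,d\xi\,dx,$$
and we take any $C_0>0$.

Write $\|u\|_\sigma^2=\sum_k\langle k\rangle^{2\sigma}|u_k|^2$, where $\langle k\rangle^2=1+|k|^2$. Let $P_N$ project onto the modes $|k|_\infty\le N$, and let $X$ be its range. Put
$$E(t)=e^{t(i\Delta-\gamma)},\qquad f(u)=-iP_N\big(g(|u|^2)u\big),\qquad f_1(u)=f'(u)\big[(i\Delta-\gamma)u+f(u)\big],$$
where $f'$ is the real derivative. The Galerkin solution satisfies $\dot u_N=(i\Delta-\gamma)u_N+f(u_N)$ with $u_N(0)=P_Nu_0$. Thus $\frac d{dt}f(u_N)=f_1(u_N)$.

Take $J=2m-1$ nodes. For $\omega\ge0$, let
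$$\mathcal T_\omega=\{Y:[0,1]\to\mathbb C:\ (\partial_\theta^2+\omega^2)^mY=0\}.$$
For $\omega>0$ this space is spanned by $\theta^le^{\pm i\omega\theta}$ with $0\le l<m$. The *$\omega$-fit* of data $(y_j,y_j')_{j\le J}$ is the element $Y\in\mathcal T_\omega$ that minimizes
$$\sum_j\Big(|Y(c_j)-y_j|^2+(1+\omega)^{-2}|Y'(c_j)-y_j'|^2\Big).$$
It is unique and linear in the data, by Lemma 8. Let $Y_k$ be the $h|k|^2$-fit of $\big(f(U_j)_k,\ hf_1(U_j)_k\big)_j$, and define
$$\mathcal G_c(U)_k=h\int_0^ce^{-(c-\theta)h(i|k|^2+\gamma)}\,Y_k(\theta)\,d\theta. \tag{6}$$

Thus $\mathcal G_c$ applies precomputable Fourier multipliers to $f(U_j)$ and $f_1(U_j)$. A step uses $m(2m-1)$ evaluations of $f$ and $f_1$, so it costs $O(N^d\log N)$ operations with padded FFTs. We write $u^n,\hat u^n$ for $z^n,\hat z^n$.

**Theorem 3 (one derivative per order).** Let $d\ge1$, $s>d/2$, $s\ge1$ and $1\le p\le m$. Let $I=[0,T]$, or let $I=[0,\infty)$ if $\gamma>0$. Suppose that $u\in C(I;H^{s+p})$ solves (5) and
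$$\sup_{t\in I}e^{\gamma t}\|u(t)\|_{s+p}\le B. \tag{7}$$
Then there are $h_0,N_0,C$, depending on $u$ only through $B$, such that the method (2), (3), (6) satisfies
$$e^{\gamma t_n}\|u^n-u(t_n)\|_s+|r^n-Q(u(t_n))|+|\widetilde H^n-H(u(t_n))|\le C(h^p+N^{-p})$$
for $h\le h_0$, $N\ge N_0$ and $t_n\in I$. With $u_N$ in place of $u$, the bound is $Ch^p$. No relation between $h$ and $N$ is required.

When the exact energy is constant, Theorems 2 and 3 also hold for the conservative variant.

**Theorem 4 (all data, all time).** Let $g(x)=\lambda x$ with $\lambda>0$, let $d\le3$, and let $s,p,m$ be as in Theorem 3. Let $u_0\in H^{s+p}$.

(a) Condition (7) holds on every $[0,T]$, and on $[0,\infty)$ if $\gamma>0$. The bound $B$ depends on $u_0$ only through $\|u_0\|_{s+p}$.

(b) If $\gamma>0$ and $u_0\ne0$, there are $h_1,N_1>0$ such that, for $h\le h_1$, $N\ge N_1$ and all $n\ge0$,
$$r^n=Q(u^n),\qquad H(u^{n+1})\le e^{-2\gamma h}H(u^n).$$

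The last theorem shows that the gain in regularity requires a new scheme.

**Theorem 5 (lower bound for AC-SEISAV).** Let $g(x)=\lambda x$ with $\lambda>0$, let $T>0$, and let $s,p$ be as in Theorem 3. For a large integer $k$, take
$$u_0=1+k^{-s-p}e^{ikx_1},\qquad h=2\pi/k^2,\qquad N\ge k.$$
These data are bounded in $H^{s+p}$. If the AC-SEISAV iterates $u^n_{\rm AC}$ are defined up to time $T$, then
$$\max_{t_n\le T}\|u^n_{\rm AC}-u(t_n)\|_s\ge c\,h^{p/2},$$
with $c>0$ independent of $k$ and $N$. The same holds with $u_N$ in place of $u$.

So the exponent $s+4$ in [1] cannot be lowered for that scheme.

## 3. The energy correction

**Proof of Theorem 1.** Since $K(a)\le K(z^n)$, the number $\rho$ is real. Also $q\ge Q(\hat z^{n+1})>0$, so the step is defined.

Consider the quadratic form $\mathcal N(z,r)=K(z)+r^2$ and the points $x=(a,-\rho)$ and $y=(\hat z^{n+1},Q(\hat z^{n+1}))$. Then
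$$\mathcal N(x)=\widetilde H^n+C_0,\qquad \mathcal N(y)=H(\hat z^{n+1})+C_0,\qquad y-x=(w,q).$$
The new pair is $(1-\mu)y+\mu x$, and
$$\mathcal N\big((1-\mu)y+\mu x\big)=(1-\mu)\mathcal N(y)+\mu\mathcal N(x)-\mu(1-\mu)\mathcal N(y-x).$$
If $\mu\,\mathcal N(y-x)=\mathcal N(y)-\mathcal N(x)$, the right side equals $\mathcal N(x)$. This covers the conservative variant and the case $\mathcal N(y)\ge\mathcal N(x)$. In the remaining case $\mu=0$, and the value is $\mathcal N(y)$. ∎

This proof uses positivity of $V+C_0$ only at $\hat z^{n+1}$.

The denominator of $\mu$ stays away from zero, while the state moves by only $\mu w=O(h\mu)$. For this reason the correction preserves the accuracy of any stable method, as the next lemma shows. From now on $\kappa_n=e^{-\gamma t_n}$, with $\gamma=0$ in the setting of Theorem 2.

**Lemma 6.** Suppose that $H$ and $Q$ are $\Lambda$-Lipschitz and $Q\ge q_*>0$ on the ball $\|y\|<R$. Let $(z_n)$ be a finite or infinite sequence with
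$$z_0=z^0,\qquad \|z_n\|\le(R-2\eta)\kappa_n,\qquad H(z_{n+1})\le H(z_n).$$
Let $\beta_n\ge0$ with $\sum\beta_n\le B_1$. Suppose that $\|y-z_n\|\le\eta\kappa_n$ implies
$$\|w_n(y)\|\le\beta_n\kappa_{n+1},\qquad 
\frac{\|E(h)y+w_n(y)-z_{n+1}\|}{\kappa_{n+1}}\le(1+\beta_n)\frac{\|y-z_n\|}{\kappa_n}+\beta_n\varepsilon. \tag{8}$$
Then there is $C=C(\Lambda,q_*,B_1)$ such that, if $C\varepsilon\le\eta$, all steps (3) are defined and
$$\kappa_n^{-1}\|z^n-z_n\|+|r^n-Q(z_n)|+|\widetilde H^n-H(z_n)|\le C\varepsilon.$$
If $H(z_n)$ is constant, the same holds for the conservative variant.

**Proof.** Put $\hat z^0=z^0$, $A=2\Lambda/q_*^2$ and
$$e_n=\max_{j\le n}\ \kappa_j^{-1}\max\{\|z^j-z_j\|,\ \|\hat z^j-z_j\|\}.$$
Assume $\varepsilon e^{(1+A)B_1}\le\eta$. We prove by induction that
$$e_n+\varepsilon\le\varepsilon\exp\Big((1+A)\sum_{j<n}\beta_j\Big). \tag{9}$$
This is true for $n=0$. Assume it for $n$, and set $e'=(1+\beta_n)e_n+\beta_n\varepsilon$. Then $e_n\le e'\le\eta$, and (8) gives $\|\hat z^{n+1}-z_{n+1}\|\le\kappa_{n+1}e'$. Hence $\hat z^{n+1}$ lies in the ball, the step is defined, and $q\ge q_*$.

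By the energy law, $\widetilde H^n=\min_{j\le n}H(\hat z^j)$. By monotonicity, $H(z_n)=\min_{j\le n}H(z_j)$. Therefore
$$|\widetilde H^n-H(z_n)|\le\Lambda e_n. \tag{10}$$
Since $H(z_{n+1})\le H(z_n)$, it follows that $H(\hat z^{n+1})-\widetilde H^n\le2\Lambda e'$. Consequently
$$|\mu|\le Ae',\qquad |\mu|\,q\le2\Lambda e'/q_*. \tag{11}$$
In the conservative case $\widetilde H^n=H(z_n)=H(z_{n+1})$, so (10) and (11) hold there too.

By (8) and (11), $e_{n+1}\le(1+A\beta_n)e'$. Thus
$$e_{n+1}+\varepsilon\le(1+A\beta_n)(1+\beta_n)(e_n+\varepsilon),$$
which proves (9). The energy bound is (10). Finally, $|r^{n+1}-Q(z_{n+1})|\le\Lambda e'+|\mu|q\le C\varepsilon$. ∎

## 4. The sweeps, and proof of Theorem 2

Write $\|U\|=\max_j\|U_j\|$, $z_n=z(t_n)$ and $Z=(z(t_n+c_jh))_j$.

**Lemma 7.** Let $0<p\le m$, $\|z(t)\|\le(R-2\eta)e^{-\gamma t}$ and $0\le b_n\le C_1h$. Suppose that for all $c\in[0,1]$ and all $\|U\|,\|U'\|<R\kappa_n$:

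- **(S1)** $\|E(ch)\|\le(1+b_n)e^{-\gamma ch}$.
- **(S2)** $\|\mathcal G_c(U)\|\le b_n\kappa_n$ and $\|\mathcal G_c(U)-\mathcal G_c(U')\|\le b_n\|U-U'\|$.
- **(S3)** $\|z(t_n+ch)-E(ch)z_n-\mathcal G_c(Z)\|\le b_n\kappa_nh^p$.

Then, for small $h$ and $\|y-z_n\|\le\eta\kappa_n$,
$$\|w_n(y)-(z_{n+1}-E(h)z_n)\|\le4b_n\|y-z_n\|+Cb_n\kappa_nh^p. \tag{12}$$
Moreover, (8) holds with $\beta_n=Cb_n$ and $\varepsilon=h^p$.

**Proof.** Write $b=b_n$, $\kappa=\kappa_n$ and $e=\|y-z_n\|$. Take $h\le1$ so small that $b\le\frac12$ and $b(R+1)<\eta$. Inductively,
$$\|U^l\|\le(1+b)(R-\eta)\kappa+b\kappa<R\kappa,$$
so (S2) applies to every sweep.

Let $\epsilon_l=\|U^l-Z\|$. By (S1)–(S3),
$$\epsilon_0\le2e+2b\kappa,\qquad \epsilon_{l+1}\le2e+b\epsilon_l+b\kappa h^p .$$
Hence $\epsilon_l\le4e+2b^{l+1}\kappa+2b\kappa h^p$. The left side of (12) is at most $b\epsilon_{m-1}+b\kappa h^p$, and $b^m\le C_1^mh^p$. This proves (12).

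Now (8) follows from (12), (S1), (S2) and $\kappa_n\le e^\gamma\kappa_{n+1}$. ∎

**Proof of Theorem 2.** Take $\gamma=0$ and $b_n=Ch$, so that $\sum b_n\le CT$. Conditions (S1) and (S2) follow from (A1) and (A2).

For $\phi\in C^p$, subtracting the Taylor polynomial of degree $\lceil p\rceil-1\le m-1$ gives
$$\Big\|\phi(t_n+\theta h)-\sum_j\ell_j(\theta)\phi(t_n+c_jh)\Big\|\le Ch^p\|\phi\|_{C^p},\qquad 0\le\theta\le1.$$
Apply this to $\phi=F\circ z$ and to $\phi=z$, and compare (4) with Duhamel's formula. This gives (S3).

By (A1) and (A2), $H$ and $Q$ are Lipschitz on the ball. Lemmas 7 and 6 finish the proof. ∎

If $t\mapsto D(t)z(t)$ is bounded in $C^p$, the same proof allows $D(t_n+\theta h)$ in (4) to be replaced by $D(t_n+c_jh)$.

## 5. A fit that is stable at all frequencies

Point values alone cannot separate $e^{i\omega\theta}$ from $e^{-i\omega\theta}$ uniformly in $\omega$, because of aliasing. One derivative at each node removes this obstruction.

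**Lemma 8.** Let $J=2m-1$. There is $C$, depending only on the nodes, such that for all $\omega\ge0$ and $Y\in\mathcal T_\omega$,
$$\sup_{[0,1]}|Y|\le C[Y]_\omega,\qquad [Y]_\omega^2:=\sum_j\big(|Y(c_j)|^2+(1+\omega)^{-2}|Y'(c_j)|^2\big).$$

**Proof.** It suffices to treat real $Y$. For $\omega>0$ we can write
$$Y=P_1\cos\omega\theta+P_2\sin\omega\theta,\qquad Y'=(P_1'+\omega P_2)\cos\omega\theta+(P_2'-\omega P_1)\sin\omega\theta,$$
with real polynomials $P_1,P_2$ of degree less than $m$.

*Large $\omega$.* The quantity $\alpha=\big(\sum_jP_1(c_j)^2+P_2(c_j)^2\big)^{1/2}$ is a norm on such pairs, since $J\ge m$. Hence $\sup|Y|\le C\alpha$. The vector $(Y,Y'/\omega)$ is a rotation of $(P_1,P_2)$ plus a vector of length at most $C\alpha/\omega$. So $2[Y]_\omega\ge\alpha-C\alpha/\omega$ for $\omega\ge1$. This proves the claim for all $\omega$ above some $\omega_0$.

*The range $0\le\omega\le\omega_0$.* Parametrize $Y$ by its Cauchy data $(Y(0),\dots,Y^{(2m-1)}(0))$, normalized to lie on the unit sphere. Both sides of the inequality are continuous in $\omega$ and in these data. By compactness, it suffices to show that $[Y]_\omega=0$ forces $Y=0$.

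If $\omega=0$, then $Y$ is a polynomial of degree less than $2m$ with $2J\ge2m$ zeros, counted with multiplicity. So $Y=0$.

If $\omega>0$, the equations $Y(c_j)=Y'(c_j)=0$ form a homogeneous linear system for the nonzero vector $(\cos\omega c_j,\sin\omega c_j)$. Its determinant must vanish. Therefore the polynomial
$$\omega(P_1^2+P_2^2)+P_1'P_2-P_1P_2'$$
vanishes at all $2m-1$ nodes. It has degree at most $2m-2$, so it is identically zero.

Suppose $(P_1,P_2)\ne0$, and let $l$ be the larger of the two degrees. Then $P_1^2+P_2^2$ has degree exactly $2l$, while $P_1'P_2-P_1P_2'$ is zero or has smaller degree. This is a contradiction. ∎

On the level of data, the fit is an orthogonal projection. By Lemma 8 it is therefore unique and linear, it reproduces $\mathcal T_\omega$, and it satisfies
$$\sup_{[0,1]}|Y|\le C\sum_j\Big(|y_j|+\frac{|y_j'|}{1+\omega}\Big). \tag{13}$$
For a $C^1$ function $y$, let $\Pi_\omega y$ denote the $\omega$-fit of $(y(c_j),y'(c_j))_j$.

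**Lemma 9.** Let $1\le p\le m$, $\nu\in\mathbb R$ and $y(\theta)=e^{i\nu\theta}$. Then
$$\sup_{[0,1]}|y-\Pi_\omega y|\le C\big||\nu|-\omega\big|^p .$$

**Proof.** Put $\sigma=||\nu|-\omega|$ and $\|y\|_*=\sup|y|+(1+\omega)^{-1}\sup|y'|$. By (13), the left side is at most $C\|y-Y\|_*$ for every $Y\in\mathcal T_\omega$.

If $\sigma\ge1$, take $Y=0$. Then $\|y\|_*\le2+\sigma\le3\sigma^p$.

If $\sigma<1$, write $\nu=\pm\omega+\nu'$ with $|\nu'|=\sigma$, and take
$$Y=e^{\pm i\omega\theta}\sum_{l<m}\frac{(i\nu'\theta)^l}{l!}.$$
Then $y-Y=e^{\pm i\omega\theta}\varrho(\theta)$ with $|\varrho|,|\varrho'|\le\sigma^m$. So $\|y-Y\|_*\le2\sigma^m\le2\sigma^p$. ∎

## 6. Proof of Theorem 3

### Product estimates

For $s>d/2$ we use the standard inequalities
$$\|uv\|_\sigma\le C\|u\|_s\|v\|_\sigma\quad(|\sigma|\le s),\qquad 
\|uv\|_\sigma\le C\big(\|u\|_{L^\infty}\|v\|_\sigma+\|u\|_\sigma\|v\|_{L^\infty}\big)\quad(\sigma\ge0).$$
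The first applies with $\sigma=s-2$, because $s\ge1$. Every monomial in $f$ has degree at least three. Hence, for $\|u\|_s,\|v\|_s\le\varrho\le R$,
$$\|f(u)-f(v)\|_s+\|f_1(u)-f_1(v)\|_{s-2}\le C_R\,\varrho^2\|u-v\|_s, \tag{14}$$
$$\|f(u)\|_{s+p}\le C_R\|u\|_{L^\infty}^2\|u\|_{s+p}. \tag{15}$$

### A space-time algebra

We show that the time frequencies of $f(u_N)_k$ concentrate near the two values $\pm|k|^2$. For $0<\delta\le1$, define
$$\sigma(\Omega,k)=\big||\Omega|-|k|^2\big|,\qquad W(\Omega,k)=\langle k\rangle+\delta\,\sigma(\Omega,k).$$
For $y(t)=\int e^{i\Omega t}\tilde y(\Omega)\,d\Omega$, put $|y|_k=\int W(\Omega,k)^p|\tilde y(\Omega)|\,d\Omega$. Let $\mathcal B$ be the Banach space of functions $\Phi(t,x)=\sum_k\Phi_k(t)e^{ik\cdot x}$ with
$$\|\Phi\|_{\mathcal B}^2=\sum_k\langle k\rangle^{2s}|\Phi_k|_k^2<\infty .$$
It embeds in $C_b(\mathbb R;H^{s+p})$. Conjugation is an isometry of $\mathcal B$, and $P_N$ is a contraction.

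Fix $\chi\in C_c^\infty(\mathbb R)$ with $\chi=1$ on $[0,1]$, and set
$$\mathcal D\Phi(t)=\chi(t/\delta)\int_0^te^{i(t-t')\Delta}\Phi(t')\,dt'.$$

**Lemma 10.** With $C$ independent of $\delta$,
$$\|\Phi\Psi\|_{\mathcal B}\le C\|\Phi\|_{\mathcal B}\|\Psi\|_{\mathcal B},\qquad
\|\chi(t/\delta)e^{it\Delta}v\|_{\mathcal B}\le C\|v\|_{s+p},\qquad
\|\mathcal D\Phi\|_{\mathcal B}\le C\delta\|\Phi\|_{\mathcal B}.$$

**Proof.** *Products.* By symmetry assume $|k_2|\le|k_1|$, and write $\sigma_i=\sigma(\Omega_i,k_i)$. Then
$$\sigma(\Omega_1+\Omega_2,k_1+k_2)\le\sigma_1+|\Omega_2|+2|k_1||k_2|+|k_2|^2\le\sigma_1+\sigma_2+4|k_1||k_2| .$$
Together with $\langle k_1+k_2\rangle\le2\langle k_1\rangle\langle k_2\rangle$, this gives
$$W(\Omega_1+\Omega_2,k_1+k_2)\le6\,W(\Omega_1,k_1)\,W(\Omega_2,k_2).$$
Hence
$$|(\Phi\Psi)_k|_k\le6^p\sum_{k_1+k_2=k}|\Phi_{k_1}|_{k_1}|\Psi_{k_2}|_{k_2}.$$
The algebra property of $H^s$ now gives the first estimate.

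*Free solutions.* We have $W(\Omega+\nu,k)\le W(\Omega,k)(1+\delta|\nu|)$. So, for every $\psi\in C_c^\infty(\mathbb R)$,
$$|\psi(t/\delta)e^{i\Omega t}|_k\le C_\psi W(\Omega,k)^p. \tag{16}$$
Since $W(-|k|^2,k)=\langle k\rangle$, the second estimate follows.

*The Duhamel operator.* We have $(\mathcal D\Phi)_k=\int y_{\Omega,k}\,\tilde\Phi_k(\Omega)\,d\Omega$, where, with $\nu=\Omega+|k|^2$,
$$y_{\Omega,k}(t)=\chi(t/\delta)\,\frac{e^{i\Omega t}-e^{-i|k|^2t}}{i\nu}
=\delta\cdot\frac t\delta\,\chi(t/\delta)\int_0^1e^{i(\vartheta\nu-|k|^2)t}\,d\vartheta .$$
If $\delta|\nu|\ge1$, apply (16) to the first expression. If $\delta|\nu|<1$, apply it to the second, using $W(\vartheta\nu-|k|^2,k)\le2\langle k\rangle$. In both cases $|y_{\Omega,k}|_k\le C\delta\,W(\Omega,k)^p$. Integrating in $\Omega$ and summing in $k$ gives the third estimate. ∎

**Lemma 11.** For every $B'$ there are $\delta,C>0$, independent of $N$, with the following property. Let $v(t)$ solve the Galerkin equation with $\|v(0)\|_{s+p}\le B'$. Then, for $h\le\delta$ and $c\in[0,1]$,
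$$\big\|v(ch)-E(ch)v(0)-\mathcal G_c\big((v(c_jh))_j\big)\big\|_s\le Ch^{p+1}\|v(0)\|_{s+p}^3 .$$

**Proof.** Let $C_*$ be the constant in Lemma 10. On the ball of radius $2C_*\|v(0)\|_{s+p}$ in $P_N\mathcal B$, consider the map
$$\Phi\mapsto\chi(t/\delta)e^{it\Delta}v(0)+\mathcal D\big(f(\Phi)-\gamma\Phi\big).$$
By the product estimate, $\Phi\mapsto f(\Phi)-\gamma\Phi$ is Lipschitz on this ball, with a constant controlled by $B'$ and independent of $\delta$ and $N$. It vanishes at $0$. So for a small $\delta=\delta(B')$ the displayed map is a contraction of the ball.

Its fixed point $\Phi$ solves the Galerkin equation on $[0,\delta]$, and hence equals $v$ there. The function $\Psi=f(\Phi)$ satisfies $\|\Psi\|_{\mathcal B}\le C\|v(0)\|_{s+p}^3$.

For $0\le\theta\le1$, put
$$y_k(\theta)=f(v(h\theta))_k=\int e^{ih\Omega\theta}\,\tilde\Psi_k(\Omega)\,d\Omega .$$
Since $p\ge1$, we may differentiate under the integral, so the fit commutes with it. Also $y_k'(\theta)=hf_1(v(h\theta))_k$. Thus the function $Y_k$ in (6) is $\Pi_{h|k|^2}\,y_k$. Lemma 9, with $\nu=h\Omega$ and $\omega=h|k|^2$, gives
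$$\sup_{[0,1]}|y_k-Y_k|\le C\int\big(h\,\sigma(\Omega,k)\big)^p|\tilde\Psi_k(\Omega)|\,d\Omega\le C(h/\delta)^p|\Psi_k|_k .$$
By Duhamel's formula, the $k$th coefficient of the quantity in the lemma has modulus at most $h\sup|y_k-Y_k|$. Multiply by $\langle k\rangle^s$ and take the $\ell^2$ norm. ∎

### Completion of the proof

Note that $\int_Ie^{-2\gamma t}dt<\infty$ for both choices of $I$.

*The Galerkin solution.* It is global, because its $L^2$ norm does not increase. Its energy satisfies
$$\frac d{dt}H(u_N)=-\gamma\int\big(|\nabla u_N|^2+g(|u_N|^2)|u_N|^2\big)\,dx\le0. \tag{17}$$
Let $\zeta(t)=e^{\gamma t}\|u_N(t)-u(t)\|_s$. We have
$$u_N(t)-P_Nu(t)=\int_0^tE(t-t')\big(f(u_N)-f(u)\big)\,dt'.$$
As long as $\zeta\le1$, (7) and (14) therefore give
$$\zeta(t)\le BN^{-p}+C\int_0^te^{-2\gamma t'}\zeta(t')\,dt'.$$
By Gronwall's inequality and continuity, there is $N_0$ such that
$$\zeta\le CN^{-p}\le1\quad\text{on }I,\qquad N\ge N_0. \tag{18}$$
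In particular $\|u_N(t)\|_s\le(B+1)e^{-\gamma t}$. Duhamel's formula, (15) and Gronwall's inequality then give $\|u_N(t)\|_{s+p}\le B'e^{-\gamma t}$ on $I$, with $B'$ independent of $N$.

*The time error.* We apply Lemma 7 to $z=u_N$ in the norm $\|\cdot\|_s$, with
$$R=B+3,\qquad \eta=1,\qquad b_n=Ch\kappa_n^2 .$$
Condition (S1) is clear. For $h\le1$ we have $h/(1+h|k|^2)\le\langle k\rangle^{-2}$, so (13) gives
$$\|\mathcal G_c(U)-\mathcal G_c(U')\|_s\le Ch\sum_j\big(\|f(U_j)-f(U_j')\|_s+\|f_1(U_j)-f_1(U_j')\|_{s-2}\big).$$
Together with (14) and $\mathcal G_c(0)=0$, this proves (S2). Lemma 11 with $v(0)=u_N(t_n)$ bounds the left side of (S3) by $Ch^{p+1}\kappa_n^3$, which proves (S3).

Finally, $\sum b_n\le C\int_Ie^{-2\gamma t}dt$. The functions $H$ and $Q\ge\sqrt{C_0}$ are Lipschitz on balls of $H^s$. In view of (17), Lemma 6 gives the bound $Ch^p$ relative to $u_N$. Adding (18) proves Theorem 3. ∎

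## 7. Proof of Theorem 4

For the cubic equation and for its Galerkin approximation,
$$\frac d{dt}\|u\|_{L^2}^2=-2\gamma\|u\|_{L^2}^2,\qquad \frac d{dt}H=-2\gamma H-2\gamma V. \tag{19}$$

**(a)** Let $u$ be the maximal $H^{s+p}$ solution. Since $s+p\ge2$, the identities (19) are valid. They give $\|u(t)\|_1\le B_0e^{-\gamma t}$. We may assume $d=3$, by adding variables on which $u$ does not depend.

We use the Strichartz estimate of Bourgain and Demeter [22, Theorem 2.4]: if $\phi$ has frequencies in $[-2^j,2^j]^3$, then for every $\epsilon>0$,
$$\|e^{it\Delta}\phi\|_{L^{10/3}([0,1]\times\mathbb T^3)}\le C_\epsilon2^{j\epsilon}\|\phi\|_{L^2}.$$
Bernstein's inequality from $L^{10/3}_x$ to $L^\infty_x$ costs a factor $2^{9j/10}$. Take $\epsilon<1/10$, sum over dyadic blocks, and use Hölder's inequality in time. This gives
$$\|E(t)\phi\|_{L^2([0,\tau];L^\infty)}\le C\tau^{1/5}\|\phi\|_1,\qquad 0<\tau\le1 .$$

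Put $x(\tau)=\|u\|_{L^2([t_0,t_0+\tau];L^\infty)}$, within the interval of existence. We have $\||u|^2u\|_1\le C\|u\|_{L^\infty}^2\|u\|_1$. So Duhamel's formula and Minkowski's inequality yield
$$x(\tau)\le C\tau^{1/5}B_0e^{-\gamma t_0}\big(1+x(\tau)^2\big).$$
Choose $\tau_0\le1$ with $C\tau_0^{1/5}B_0\le\frac14$. Since $x$ is continuous and $x(0)=0$, we get $x(\tau)\le\frac12e^{-\gamma t_0}$ for $\tau\le\tau_0$. Summing over consecutive intervals,
$$\int_0^t\|u\|_{L^\infty}^2\,dt'\le\sum_{0\le j\le t/\tau_0}e^{-2\gamma j\tau_0}.$$

The estimate $\||u|^2u\|_{s+p}\le C\|u\|_{L^\infty}^2\|u\|_{s+p}$ and Gronwall's inequality now give
$$e^{\gamma t}\|u(t)\|_{s+p}\le\|u_0\|_{s+p}\exp\Big(C\sum_{0\le j\le t/\tau_0}e^{-2\gamma j\tau_0}\Big).$$
Hence $u$ is global, and (7) holds as claimed.

**(b)** Let $v(\tau)$, $0\le\tau\le h$, be the Galerkin solution with $v(0)=u^n$. By Theorem 3, (14) and Gronwall's inequality, for small $h$,
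$$\|v(\tau)\|_s\le C\kappa_n,\qquad \|v(\tau)-u_N(t_n+\tau)\|_s\le C\kappa_nh^p .$$
By (14), the Duhamel integrals $v(h)-E(h)u^n$ and $u_N(t_{n+1})-E(h)u_N(t_n)$ therefore differ by at most $Ch^{p+1}\kappa_n^3$. Combining this with (12),
$$\|\hat u^{n+1}-v(h)\|_s\le Ch^{p+1}\kappa_n^3 .$$
On a ball of radius $C\kappa_n$ about $0$, the function $H$ has Lipschitz constant $O(\kappa_n)$. So $H(\hat u^{n+1})\le H(v(h))+Ch^{p+1}\kappa_n^4$.

For small $h$ and large $N$, Theorem 3 and (19) give $\|u^n\|_{L^2}\ge\frac12\kappa_n\|u_0\|_{L^2}$ for all $n$. By (19) and Hölder's inequality, $V(v(\tau))\ge c\kappa_n^4$. Integrating the energy identity in (19) along $v$, we obtain
$$H(\hat u^{n+1})\le e^{-2\gamma h}H(u^n)-c'h\kappa_n^4+Ch^{p+1}\kappa_n^4\le e^{-2\gamma h}H(u^n)$$
for $h\le h_1$. Here $c'>0$ and $h_1$ do not depend on $n$.

If $r^n=Q(u^n)$, then $\widetilde H^n=H(u^n)\ge H(\hat u^{n+1})$, so $\mu=0$. Hence $u^{n+1}=\hat u^{n+1}$ and $r^{n+1}=Q(u^{n+1})$. Induction finishes the proof. ∎

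## 8. Proof of Theorem 5

Put $\epsilon=k^{-s-p}$ and $\mathbf k=(k,0,\dots,0)$.

*The numerical solution.* The Hamiltonian stage of AC-SEISAV [1, §2.2] has the form
$$u^+=e^{ih\Delta}u^-+h\varphi_1(ih\Delta)\psi$$
for some $\psi\in X$, where $\varphi_1(\xi)=(e^\xi-1)/\xi$. On the mode $\mathbf k$ the two multipliers are $e^{-2\pi i}=1$ and $\varphi_1(-2\pi i)=0$. Each damping half-step multiplies the state by $e^{-\gamma h/2}$. Therefore
$$(u^n_{\rm AC})_{\mathbf k}=\epsilon\,e^{-\gamma t_n}. \tag{20}$$

*The exact solution.* The following argument applies equally to $u$ and to $u_N$. Let $\phi(t)$ be the spatially constant solution with $\phi(0)=1$, and put $\zeta(t)=E(-t)(u(t)-\phi(t))$.

Use the algebra norm $\|v\|_{\mathcal A}=\sum_l|v_l|$, for which $e^{it\Delta}$ is an isometry. Local existence and Lipschitz dependence in this algebra give $t_*\in(0,T]$, independent of $k$ and $N$, such that
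$$\|\zeta(t)-\zeta(0)\|_{\mathcal A}\le C\epsilon t,\qquad 0\le t\le t_* .$$
Thus $\zeta_{\mathbf k}=\epsilon+O(\epsilon t)$ and $\zeta_{-\mathbf k}=O(\epsilon t)$. Also $|\phi|^2=1+O(t)$. Expanding the cubic term about $\phi$,
$$\dot\zeta_{\mathbf k}=-i\lambda\big(2|\phi|^2\zeta_{\mathbf k}+\phi^2e^{2ik^2t}\,\overline{\zeta_{-\mathbf k}}\big)+O(\epsilon^2)=-2i\lambda\epsilon+O(\epsilon t+\epsilon^2).$$
After decreasing $t_*$ and taking $k$ large, we get $|\zeta_{\mathbf k}(t)-\epsilon|\ge\lambda\epsilon t$ on $[0,t_*]$.

Choose a grid point $t_n\in[t_*/2,t_*]$. Since $k^2t_n\in2\pi\mathbb Z$, we have $u(t_n)_{\mathbf k}=e^{-\gamma t_n}\zeta_{\mathbf k}(t_n)$. Comparing with (20),
$$\|u^n_{\rm AC}-u(t_n)\|_s\ge c\,k^s\epsilon=c\,k^{-p}=c\,(h/2\pi)^{p/2}. \qquad ∎$$
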